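# Convex d-polytopes with at most d flag orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matteo classified the convex polytopes whose combinatorial automorphism group has two orbits on flags. We classify the convex $d$-polytopes with at most $d$ such orbits, for every $d$. Each is isomorphic to a Wythoffian polytope or its dual, and has a realization in which all automorphisms are isometries. The Wythoffian conclusion fails for $d+1$ orbits in every dimension $d\ge3$. As a consequence we find, for every $k\ge2$, the largest dimension of a $k$-orbit convex polytope, in both the combinatorial and the Euclidean sense.

## 1. Results

All polytopes are convex. Let $k(P)$ be the number of flag orbits of the automorphism group $\operatorname{Aut}P$ of the face lattice of $P$. Let $g(P)$ be the number of flag orbits of the Euclidean symmetry group. Then $k(P)$ divides $g(P)$. Call $P$ *symmetrically realizable* if it is isomorphic to a polytope all of whose automorphisms are induced by isometries.

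**Previous results.** Every 3-polytope is symmetrically realizable (Mani [9]), but some 4-polytopes are not (Bokowski, Ewald and Kleinschmidt [1]). McMullen [14] proved symmetric realizability when $k(P)=1$. Matteo [11] proved it when $k(P)=2$, and showed that $P$ is then isomorphic to the cuboctahedron, the icosidodecahedron, or one of their duals.

In the Euclidean setting, Matteo classified the polytopes with $g(P)=2$, which have dimension at most 3 [10], and those with $g(P)=3$, which have dimension at most 8 [12]. See [5] for a survey of problems on $k$-orbit polytopes and [8] for recent work on the abstract two-orbit case. I know of no earlier dimension bound valid for all $k$.

**New results.** A polytope is *Wythoffian* if it is the convex hull of an orbit of a finite reflection group.

**Theorem A.** *Let $P$ be a $d$-polytope with $d\ge3$ and $k(P)\le d$. Then $P$ or its dual is isomorphic to a Wythoffian polytope, and $P$ is symmetrically realizable.*

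The first conclusion is sharp for every $d\geq 3$. The pyramid over a $(d-1)$-cube has $d+1$ flag orbits, distinguished by the rank at which the apex enters the flag. It is neither vertex-transitive nor facet-transitive.

**Theorem B.** *Up to isomorphism and duality, the $d$-polytopes with $2\le k(P)\le d$ are exactly the following.*

| $d$ | Polytope | $k(P)$ |
|---|---|---|
| $\ge5$ | demicube | $d-2$ |
| $\ge3$ | rectified regular polytopes, except the rectified tetrahedron and rectified 16-cell | $d-1$ |
| $\ge3$ | truncated regular polytopes | $d$ |
| $\ge3$ | prisms over regular $(d-1)$-polytopes, except the $d$-cube | $d$ |
| 4 | product of two $p$-gons, $p\ne4$ | 3 |
| 4 | bitruncated 4-simplex, bitruncated 24-cell | 3 |
| 4 | runcinated 4-simplex, runcinated 24-cell | 4 |
| 5 | birectified 5-simplex | 3 |
| 6 | $2_{21}$, $1_{22}$ | 3, 3 |
| 7 | $3_{21}$, $2_{31}$ | 3, 4 |
| 8 | $4_{21}$, $2_{41}$ | 3, 5 |

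These polytopes are classical, and their diagrams appear in Section 7. What is new is that there are no others.

**Corollary C.** *For $k\ge2$, the largest dimension of a polytope with $k(P)=k$ is*
$$D(2)=3,\quad D(3)=8,\quad D(4)=7,\quad D(5)=8,\quad D(k)=k+2\ \ (k\ge6).$$
*The same holds with $g(P)$ in place of $k(P)$.*

No novelty is claimed for $k=2$, or for the Euclidean statement with $k\le4$.

By Theorem A and Mani's theorem, every polytope with at most four combinatorial flag orbits is symmetrically realizable.

**Method.** The flag adjacencies $r_0,\dots,r_{d-1}$ permute the flag orbits. Sections 2–5 show that if $k(P)\le d$, then $r_0$ or $r_{d-1}$ acts trivially. Section 6 shows that if $r_0$ acts trivially, then $P$ is isomorphic to a Wythoffian polytope. Section 7 enumerates the possible diagrams.

## 2. The orbit set

Let $P$ be an $n$-polytope. For a flag $\Phi=(F_{-1},F_0,\dots,F_n)$, let $r_i\Phi$ be its $i$-adjacent flag. For $1\le i\le n-1$, let $m_i(\Phi)\ge3$ be the number of sides of the polygon $F_{i+1}/F_{i-2}$. The *flag graph* joins $\Phi$ to $r_i\Phi$ by an edge of colour $i$.

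Any subgroup $\Gamma\le\operatorname{Aut}P$ acts freely on flags and commutes with the $r_i$. Hence the $r_i$ and $m_i$ descend to the set $\Omega$ of $\Gamma$-orbits. We call $\Omega$ an *orbit set* of $P$. It is the Delaney–Dress symbol [7], or labelled symmetry type graph [4]. It has the following standard properties.

1. The $r_i$ generate a transitive group on $\Omega$. They satisfy $r_i^2=1$, and $r_ir_j=r_jr_i$ for $|i-j|\ge2$.
2. The permutation $(r_{i-1}r_i)^{m_i(x)}$ fixes $x$. Also $m_i(r_jx)=m_i(x)$ unless $j\in\{i-2,i+1\}$.
3. Each orbit of $\langle r_a,\dots,r_b\rangle$ on $\Omega$ is an orbit set of a section $F_{b+1}/F_{a-1}$. The group acting on the section is the subgroup of $\Gamma$ fixing the faces of a chosen flag outside ranks $a,\dots,b$.
4. Each orbit of $\langle r_{i-1},r_i,r_{i+1}\rangle$ contains a point where $m_i=3$ or $m_{i+1}=3$. Indeed, every 3-polytope has a triangular face or a vertex of degree 3.

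We refer to these as (P1)–(P4). We also use the fact that a permutation group centralizing a transitive group is *semiregular*: its nonidentity elements have no fixed points.

The next lemma is the usual simple-connectivity argument; compare [7, 11].

**Lemma 1.** *Let $n\ge3$. Let $r_0,\dots,r_{n-1}$ also act on a set $X$, satisfying the relations in (P1). Fix $x\in X$ and a flag $\Phi$. Suppose that $(r_{i-1}r_i)^{m_i(w\Phi)}$ fixes $wx$ for every $i$ and every word $w$ in the $r_j$. Then $w\Phi\mapsto wx$ is well defined. In particular, the orbit of $x$ is finite.*

*Proof.* Attach a disc to each two-coloured cycle of the flag graph. This gives the 2-skeleton of the cell complex dual to the barycentric subdivision of $\partial P$, which is simply connected. So any closed walk at $\Phi$ can be reduced to the empty walk by inserting and deleting backtracks and two-coloured cycles. These moves do not change the endpoint of the corresponding walk from $x$. ∎

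**Lemma 2.** *Let $n\ge3$ and $\Gamma=\operatorname{Aut}P$.*

*(a) If $x,y\in\Omega$ and $m_i(wx)=m_i(wy)$ for all $i$ and all words $w$, then $x=y$.*

*(b) If $r_i=r_j$ on $\Omega$ and $|i-j|\notin\{0,2,3\}$, then $r_i=1$ on $\Omega$.*

*Proof.* (a) Apply Lemma 1 with $X$ the set of flags. It gives a surjection of $X$, hence a permutation, that commutes with all $r_i$ and sends a flag in $x$ to a flag in $y$. The $i$-faces correspond to the orbits of $\langle r_j:j\ne i\rangle$ on flags, with incidence given by nonempty intersection. So this permutation comes from an automorphism.

(b) Put $z=r_i=r_j$. Since $|i-j|\ne0,2$, every generator commutes with $z$ by (P1). Since $|i-j|\ne0,3$, every $m_l$ is $z$-invariant by (P2). Part (a) gives $zx=x$ for all $x$. ∎

## 3. Trivial generators occur only at the ends

**Proposition 3.** *If $r_0\ne1$ and $r_{n-1}\ne1$ on an orbit set, then all $r_i\ne1$ on it.*

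*Proof.* Otherwise there are $1\le a\le b\le n-2$ with $r_a=\dots=r_b=1$ and $r_{a-1},r_{b+1}\ne1$. The groups $L=\langle r_i:i<a\rangle$ and $R=\langle r_i:i>b\rangle$ commute, and $LR$ is transitive. So every $L$-orbit meets every $R$-orbit. The support of $r_{a-1}$ is a union of $R$-orbits, and the support of $r_{b+1}$ is a union of $L$-orbits. Hence some point $x$ is moved by both.

Pass to the orbit of $x$ under $\langle r_{a-1},\dots,r_{b+1}\rangle$, using (P3), and renumber. Now $r_1=\dots=r_{n-2}=1$, while $r_0$ and $r_{n-1}$ commute and have no fixed points. By (P2), $m_1$ and $m_{n-1}$ are everywhere even. Thus $n\ge4$ by (P4).

Put $x_{\varepsilon\eta}=r_0^\varepsilon r_{n-1}^\eta x$ for $\varepsilon,\eta\in\{0,1\}$. By (P2), $m_i(x_{\varepsilon\eta})$ can depend on $\varepsilon$ only if $i=2$, and on $\eta$ only if $i=n-2$. Define a Coxeter group $C$ with generators
$$s_1^0,\ s_1^1,\ s_2,\dots,s_{n-3},\ s_{n-2}^0,\ s_{n-2}^1.$$
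Write $s_i(\varepsilon,\eta)$ for $s_1^\varepsilon$ if $i=1$, for $s_{n-2}^\eta$ if $i=n-2$, and for $s_i$ otherwise. Prescribe the following orders:

- $s_1^0s_1^1$ has order $m_1/2$, and $s_{n-2}^0s_{n-2}^1$ has order $m_{n-1}/2$;
- $s_{i-1}(\varepsilon,\eta)s_i(\varepsilon,\eta)$ has order $m_i(x_{\varepsilon\eta})$ for $2\le i\le n-2$;
- all other pairs commute.

The underlying graph of the diagram contains a 4-cycle if $n=4$, and the tree $\widetilde D_{n-1}$ if $n\ge5$. By the classification of finite Coxeter groups, $C$ is infinite.

On $X=C\times\{0,1\}^2$, let $r_0$ change $\varepsilon$, let $r_{n-1}$ change $\eta$, and put
$$r_i(c,\varepsilon,\eta)=(c\,s_i(\varepsilon,\eta),\varepsilon,\eta)\qquad(1\le i\le n-2).$$
This action is transitive, and $(c,\varepsilon,\eta)\mapsto x_{\varepsilon\eta}$ is equivariant. The relations of $C$ give the hypotheses of Lemma 1. So $X$ is finite, a contradiction. ∎

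## 4. Counting orbits

Consider the following condition on an orbit set:

$$r_i\ne1\text{ for all }i,\qquad r_i\ne r_j\text{ whenever }|i-j|\notin\{0,2,3\}.\tag{$*$}$$

**Lemma 4.** *Assume $(*)$. If $t\ge1$ consecutive generators generate a semiregular group $H$, then $|H|\ge2t$. If $t\ge3$, then $6$ divides $|H|$.*

*Proof.* Call these generators $s_1,\dots,s_t$. The cases $t\le2$ are clear. By (P4) and semiregularity, among any three consecutive generators some consecutive pair has product of order 3. Thus $6$ divides $|H|$ for $t\ge3$.

In a group of order 6, commuting involutions are equal. For $t\ge4$ this would give $s_3=s_1=s_4$, so $|H|\ge12$. This settles $t\le6$.

For $t\ge7$, the element $s_{t-1}$ centralizes $H'=\langle s_1,\dots,s_{t-3}\rangle$ but fails to commute with $s_{t-2}$ or $s_t$. So $H'\ne H$, and induction gives $|H|\ge4(t-3)\ge2t$. ∎

**Proposition 5.** *Let $\Omega$ be an orbit set of an $n$-polytope satisfying $(*)$, and let $k=|\Omega|$. Then $k\ge n+1$, unless $n=k=3$ and $r_0=r_2$.*

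The proof counts how orbits merge as generators are added, in the spirit of the fracture graphs of [2].

*Proof.* We use induction on $n$. The case $n=1$ is clear. If $n\ge2$, then $r_0,r_1$ are distinct involutions, so $k\ge3$. Commuting involutions in $S_3$ are equal. So $k=3\le n$ forces $r_0=r_2$, and also $n=3$, since otherwise $r_2=r_0=r_3$.

Suppose therefore that $4\le k\le n$. We show that one of the following holds. Both are excluded in Section 5.

- **(I)** $n=k=4$.
- **(II)** $n=k=6$, and $\langle r_0,r_1\rangle$ and $\langle r_3,r_4,r_5\rangle$ are regular permutation groups isomorphic to $S_3$.

Put $G_j=\langle r_0,\dots,r_{j-1}\rangle$. Let $a\geq2$ be least such that $G_a$ is transitive. Call $j$ *homogeneous* if all $G_j$-orbits are isomorphic as $G_j$-sets. Let $h\ge0$ be the largest homogeneous index below $a$, and let $b$ be the size of a $G_h$-orbit. Put
$$u=a-h,\qquad t=n-1-a,\qquad H=\langle r_{a+1},\dots,r_{n-1}\rangle,$$
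with $H=1$ if $t\le0$. Then
$$n=h+u+t+1,\qquad b\mid k,\qquad b\le k/2.$$
The group $H$ centralizes $G_a$, so it is semiregular.

The group $G_h$ acts faithfully on each of its orbits, so each orbit satisfies $(*)$. By (P3) and induction, either $b\ge h+1$ or $b=h=3$.

If $b=h=3$, then $k\ge9$. Indeed, if $k=6$, then $G_2$ acts as $S_3$ on two isomorphic 3-point orbits. Its centralizer then has order 2, which forces $r_3=r_4$.

Let $c_j$ be the number of orbits of $\langle G_j,H\rangle$. For $h<j<a$, the isomorphism type of the $G_j$-orbit of $x$ is a nonconstant function of $x$. It is invariant under every $r_i$ with $i\ne j$, so it is not invariant under $r_j$. Hence $c_j>c_{j+1}$. Since $c_a=1$, we get $c_{h+1}\ge u$. Each orbit counted by $c_{h+1}$ has size divisible by both $b$ and $|H|$, so
$$k\ge u\cdot\operatorname{lcm}(b,|H|).\tag{1}$$

**Case 1: $t\le0$ and $h\ge1$.** If $b=h=3$, then $k\ge\max(9,3u)>u+4\ge n$, a contradiction. Otherwise
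$$k\ge(h+1)\max(2,u)\ge h+1+u\ge n.$$
Equality throughout requires $h+1=u=2$, which gives (I).

**Case 2: $t\le0$ and $h=0$.** Here $k=c_0>c_1>\dots>c_a=1$ and $k\le n\le a+1$. So $k=n=a+1$ and $c_j=n-j$ for $j\le a$.

We claim that for $1\le j\le n-2$, the group $G_j$ is the full symmetric group on a set $O_j$ of $j+1$ points and fixes all other points. This holds for $j=1$, because $c_1=k-1$.

Given the claim for $j<n-2$, every $r_i$ with $i\ne j$ preserves $O_j$. So $r_j$ joins $O_j$ to a point $y$ outside it. As $c_{j+1}=c_j-1$, the orbits of $G_{j+1}$ are $O_j\cup\{y\}$ and singletons. A transitive group on $O_j\cup\{y\}$ containing $\operatorname{Sym}(O_j)$ is the full symmetric group. This proves the claim.

Now $r_{n-1}$ centralizes $G_{n-2}$, a point stabilizer in $S_n$. Since $n\ge4$, this gives $r_{n-1}=1$, a contradiction.

In the remaining cases $t\ge1$. Then $|H|$ and $k$ are even. Also $G_{n-1}$ is transitive, so induction gives $k\ge n$. Thus $k=n$.

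**Case 3: $t\ge1$ and $H$ is transitive.** Both $H$ and $G_a$ are regular, and $G_{a-1}$ is a proper subgroup of $G_a$. Lemma 4 gives $k\ge2t$ and $k\ge4(a-1)$. Therefore
$$k=(a-1)+t+2\le 3k/4+2,$$
so $k\le8$. If $k=8$, then $t=4$ and $|H|=8$, contrary to Lemma 4. If $k=6$, both groups are isomorphic to $S_3$, and $r_0,r_1$ already generate $G_a$. Then $a=2$, giving (II). If $k=4$, we have (I).

**Case 4: $t\ge1$ and $H$ is intransitive.** Now $2\le|H|\le k/2$ and $t\le|H|/2\le k/4$.

If $h=0$, then (1) gives $k\le k/|H|+|H|/2+1\le k/2+2$, so we have (I).

If $b=h=3$, then (1) gives $u\le k/6$. Hence $k\le4+k/6+k/4$, contradicting $k\ge9$.

Otherwise $2\le h+1\le b\le k/2$, and
$$k=(h+1)+u+t\le b+k/b+k/4\le2+3k/4.$$
So $k\in\{4,6,8\}$, and $k=4$ is (I).

If $k=8$, equality throughout gives $t=2$, $|H|=4$, $b=h+1$ and $ub=8$. By (1), $b=4$, so $h=3$ and $u=2$. The two orbits of $\langle G_4,H\rangle$ are then both $G_3$-orbits and $H$-orbits. On each of them $G_3$ acts faithfully and centralizes a transitive group. So $G_3$ is semiregular of order 4, contrary to Lemma 4.

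If $k=6$, then $|H|=2$, $t=1$ and $h+u=4$. Together with (1) and $b\ge h+1$, this forces $b=2$, $h=1$ and $u=3$. So $\langle r_0,r_1,r_5\rangle$ has three orbits of size 2. Neither $r_0$ nor $r_5$ has a fixed point. Hence $r_0=r_5$, contrary to $(*)$. ∎

## 5. The two remaining configurations

### Excluding (I)

For distinct involutions $r,r'\in S_4$, the permutation $(rr')^3$ has a fixed point only in two cases:

- *Type A:* they are transpositions with a common point.
- *Type B:* up to relabelling, they are $(12)$ and $(12)(34)$.

A pair of type A has trivial centralizer. So neither $\{r_0,r_1\}$ nor $\{r_2,r_3\}$ has type A.

Suppose $\{r_0,r_1\}$ has type B. Then $r_0$ is central and so has no fixed points. Say $r_0=(12)(34)$ and $r_1=(12)$. All generators preserve the partition $12|34$, and $r_0,r_1,r_3$ preserve each part. By transitivity, $r_2$ exchanges the parts. Then $m_2$ and $m_3$ are everywhere even, contradicting (P4).

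Hence $m_1$ is never 3. By (P4), $\{r_1,r_2\}$ has type A or B. In type B we may assume, by duality, that $r_1=(12)$ and $r_2=(12)(34)$. Then $r_3$ is $(12)$ or $(34)$. It is therefore central and has fixed points, which is impossible.

So we may take $r_1=(12)$ and $r_2=(23)$. The commutation relations and the exclusion of type A at the ends force
$$r_0=(14)(23),\qquad r_3=(12)(34).$$
By (P2), $m_1$ and $m_3$ are everywhere divisible by 4, and $m_2$ is divisible by 3 at the points $1,2,3$.

Let $X=\mathbb Z\times\{\pm1\}^3$, with elements $(z;e_1,e_2,e_3)$. Put
$$r_0(z;e_1,e_2,e_3)=(z+e_1;-e_1,e_2,e_3).$$
Let $r_1$ exchange $e_1,e_2$, let $r_2$ exchange $e_2,e_3$, and let $r_3$ negate $e_3$. Map an element to $i\in\{1,2,3\}$ if $e_i$ differs from the other two signs, and to $4$ if all three signs agree. This map $X\to\Omega$ is equivariant.

On $X$ the relations in (P1) hold, as do $(r_0r_1)^4=(r_1r_2)^3=(r_2r_3)^4=1$. Moreover $r_1r_2$ fixes every element lying over $4$. So Lemma 1 applies, and all orbits in $X$ are finite. But $r_1r_2r_3r_2r_1r_0$ adds $e_1$ to $z$ and fixes the signs. This is a contradiction.

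### Excluding (II)

The two regular groups commute, so each is the centralizer of the other. Identify $\Omega$ with $S_3$ so that they act by left and right multiplication. The second group is generated by $r_4,r_5$, so $r_2$ lies in the first. It follows that $r_2=r_0$ and $r_3=r_5$.

For $i\in\{1,2,4,5\}$, the group $\langle r_{i-1},r_i\rangle$ is regular of order 6. So $m_i$ is constant and divisible by 3. A 3-polytope with constant face size and constant vertex degree has both at most 5. Hence
$$m_1=m_2=m_4=m_5=3.$$

The four-group $\langle r_2,r_3\rangle$ has one orbit of size 2, where $r_2$ and $r_3$ agree, and one orbit of size 4. Let $m_3$ take the values $p$ and $q$ on these orbits, respectively. Then $q$ is even.

Let $R$ be a facet of the 6-polytope. Let $\nu$ be its number of flags and $f_i$ its number of $i$-faces. Then $f_2=\nu/36$ and $f_3=\nu/48$.

Each edge figure of $R$ is a simple 3-polytope with orbit set $\Omega$. So one third of its flags lie in $p$-gons and two thirds in $q$-gons. If it has $E$ flags, Euler's formula gives
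$$2=E\left(\frac1{6p}+\frac1{3q}-\frac1{12}\right).$$
Since $f_1=\nu/(2E)$, Euler's formula for the 5-polytope $R$ becomes
$$f_0+f_4-2=\frac{\nu}{24}\left(\frac1p+\frac2q-\frac23\right).\tag{2}$$
The left side is positive, so $q=4$ and $p\in\{3,4,5\}$.

If $p=4$, then $R$ is combinatorially regular of type $\{3,3,4,3\}$, by Lemma 2(a). No regular 5-polytope has this type, which contradicts McMullen's theorem [14]. So $p\in\{3,5\}$.

Let $F$ be a facet of $R$. It is a simplicial 4-polytope. In a vertex link of $F$, the six flags of a triangle represent all six points of $\Omega$. So every triangle has one vertex of degree $p$ and two of degree 4. The neighbours of a vertex of degree $p$ form a cycle of vertices of degree 4, and consecutive ones have the same fourth neighbour. Thus every vertex link of $F$ is the suspension of a $p$-cycle.

Suppose the link of $v$ has equator $C$ and a pole $v'$. Then $v$ has degree $p$ in the link of $v'$, so it is a pole there, again with equator $C$. Continuing from pole to pole gives a cycle $C'$ whose join with $C$ lies in $\partial F$. The join $C*C'$ is a 3-sphere, so it equals $\partial F$. The link of a vertex of $C$ shows that $|C'|=p$.

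So $F$ has $24p^2$ flags, $f_4=\nu/(24p^2)$, and (2) gives
$$f_0-2=\frac{\nu}{24}\left(\frac1p-\frac16-\frac1{p^2}\right).$$
This is negative for $p=5$. Hence $p=3$, and we obtain $E=36$, $f_0-2=\nu/432$ and $f_1=\nu/72=6f_0-12$.

From $f_0\ge6$ and $f_1\le\binom{f_0}2$ we get $f_0\ge11$. The average vertex degree $12-24/f_0$ therefore exceeds 9. So some vertex figure $V$ of $R$ has $\delta\ge10$ vertices. The facets of $V$ are triangular bipyramids, and all its vertices have degree $E/6=6$. Cutting each bipyramid along its equator gives a triangulated 3-sphere with $\delta$ vertices and $3\delta$ edges.

Walkup's theorem [15] says that a triangulated 3-sphere with $\delta$ vertices has at least $4\delta-10$ edges, with equality only if it is stacked. So $\delta=10$ and our sphere is stacked. But a stacked 3-sphere has a vertex of degree 4. This contradiction completes the proof of Proposition 5.

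**Corollary 6.** *If $P$ is a $d$-polytope with $d\ge3$ and $k(P)\le d$, then $r_0$ or $r_{d-1}$ acts trivially on the orbits of $\operatorname{Aut}P$.*

*Proof.* Otherwise Proposition 3 and Lemma 2(b) give $(*)$. By Proposition 5, $d=k(P)=3$ and $r_0=r_2$. Both $\langle r_0,r_1\rangle$ and $\langle r_1,r_2\rangle$ are then transitive, so $m_1$ and $m_2$ are constant. Lemma 2(a) gives $k(P)=1$, a contradiction. ∎

## 6. Recognizing Wythoffian polytopes

We recall Wythoff's construction [3, 13]. Let $(W,S)$ be a finite Coxeter system acting on $\mathbb R^{|S|}$ with unit simple roots $\alpha_s$. Write $W_I=\langle I\rangle$ for $I\subseteq S$. A *ringed diagram* $\Delta$ is the Coxeter diagram with some nodes ringed, at least one in each component. Define $\omega$ by $\langle\omega,\alpha_s\rangle=1$ for ringed $s$ and $\langle\omega,\alpha_s\rangle=0$ otherwise. The polytope $Q(\Delta)=\operatorname{conv}(W\omega)$ has the following properties.

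- It has dimension $|S|$, and the unringed nodes generate the stabilizer of $\omega$.
- Its nonempty faces are the sets $\operatorname{conv}(wW_I\omega)$ with $w\in W$ and $I\subseteq S$.
- Its $W$-orbits of flags correspond bijectively to the *admissible orderings* $(s_1,s_2,\dots)$ of $S$, those in which each node is ringed or joined to an earlier node. The corresponding flag has $i$-face $\operatorname{conv}(W_{\{s_1,\dots,s_i\}}\omega)$.

Let $N(\Delta)$ be the number of admissible orderings. The group $\operatorname{Aut}\Delta$ of automorphisms of the ringed diagram acts freely on these orderings. It also acts on $Q(\Delta)$ by isometries, permuting the simple roots. Hence
$$k(Q(\Delta))\le\kappa(\Delta):=N(\Delta)/|\operatorname{Aut}\Delta|.\tag{3}$$

**Proposition 7.** *Let $P$ be a $d$-polytope, $d\ge3$, such that $r_0$ acts trivially on the orbits of $\operatorname{Aut}P$. Then $P\cong Q(\Delta)$ for a ringed diagram $\Delta$ such that:*

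*(a) all automorphisms of $Q(\Delta)$ are induced by isometries;*

*(b) $k(P)=\kappa(\Delta)$;*

*(c) no element of $\operatorname{Aut}\Delta$ is a transposition of two nodes.*

*Proof.* **Step 1: the reflection subgroup.** This step is a combinatorial form of the standard argument for reflection groups on manifolds [6].

Call an edge of the flag graph a *mirror edge* if its ends lie in the same orbit. A unique automorphism exchanges its ends. It is an involution, which we call the *reflection* of the edge.

Let $\mathcal D$ be a component of the flag graph with the mirror edges deleted. Let $S$ be the set of reflections of mirror edges with an end in $\mathcal D$. Let $W$ be the abstract Coxeter group on $S$ in which $st$ has the same order as in $\operatorname{Aut}P$.

On $X=W\times\mathcal D$, put $r_i(w,\Phi)=(ws,\Phi)$ if the $i$-edge at $\Phi$ is a mirror edge with reflection $s$. Otherwise put $r_i(w,\Phi)=(w,r_i\Phi)$. This action is transitive, and the map $\pi(w,\Phi)=w\Phi$ is equivariant.

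Let $Z$ be a two-coloured cycle through $\Phi\in\mathcal D$. We check that the corresponding walk from $(w,\Phi)$ is closed. This is clear if $Z$ has no mirror edge. Otherwise the reflections of its mirror edges generate a dihedral group of order $2\ell$, with $\ell\ge1$, acting freely on the vertices of $Z$. The mirror edges cut $Z$ into $2\ell$ equal arcs. The arc containing $\Phi$ lies in $\mathcal D$ and is bounded by reflections $s,t\in S$ whose product has order $\ell$. The walk in $X$ runs back and forth along this arc and ends at $(w(st)^{\pm\ell},\Phi)=(w,\Phi)$.

By Lemma 1, $\pi$ has an equivariant section. The section is onto by transitivity, so $\pi$ is bijective. Thus $W$ embeds in $\operatorname{Aut}P$ and permutes the components $w\mathcal D$ simply transitively. It contains every reflection, since each is a $W$-conjugate of an element of $S$. Consequently
$$\operatorname{Aut}P=W\rtimes\Lambda,$$
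where $\Lambda$ is the stabilizer of $\mathcal D$. The group $\Lambda$ permutes $S$ by conjugation.

Let $c$ be a chain of proper faces contained in a flag of $\mathcal D$. The flags containing $c$ form one orbit of the $r_j$ whose ranks do not occur in $c$. In $X$ this orbit has the form
$$W_{I(c)}\times\mathcal D_c,\qquad I(c)\subseteq S,\quad \mathcal D_c\subseteq\mathcal D,\tag{4}$$
where the elements of $I(c)$ fix $c$. It follows that $wc$ lies in a flag of $\mathcal D$ only if $w\in W_{I(c)}$, and that $W_{I(c)}$ is the stabilizer of $c$ in $W$.

**Step 2: $|S|\le d$.** Let $K$ be the subcomplex of the barycentric subdivision of $\partial P$ formed by the flags in $\mathcal D$. Let $K_s$ be the subcomplex of $K$ fixed by $s$, and put $K^T=\bigcup_{s\in T}K_s$. By (4), $\partial P$ is obtained from $W\times K$ by identifying $(w,y)$ with $(ws,y)$ for $y\in K_s$.

For a space constructed in this way, Davis's formula [6, Theorem 8.1.2] states that
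$$H_*(\partial P)\cong\bigoplus_{w\in W}H_*(K,K^{\operatorname{In}(w)}),$$
where $\operatorname{In}(w)$ is the set of $s\in S$ for which $ws$ is shorter than $w$. Every $T\subseteq S$ occurs as $\operatorname{In}(w)$, for the longest element $w$ of $W_T$.

We have $H_0(K)\ne0$. Also $H_{d-1}(K,K^S)\ne0$, because the coherently oriented top simplices of $K$ form a relative cycle. Since $\partial P$ is a sphere, all other terms vanish. So $K$ is acyclic, $K^T$ is acyclic for $\varnothing\ne T\ne S$, and $\widetilde H_{d-2}(K^S)\ne0$.

We use the following fact. If every nonempty proper subfamily of subcomplexes $K_1,\dots,K_e$ has acyclic union, then $\widetilde H_j(\bigcup K_i)=0$ for $j<e-2$. This is trivial for $e=1$, with the convention $\widetilde H_{-1}(\varnothing)=\mathbb Z$. For $e\ge2$, Mayer–Vietoris shows that the family $K_i\cap K_e$, $i<e$, satisfies the same hypothesis, and that
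$$\widetilde H_j\Big(\bigcup_{i\le e}K_i\Big)\cong\widetilde H_{j-1}\Big(\bigcup_{i<e}(K_i\cap K_e)\Big).$$
The fact follows by induction. Applied to the $K_s$, it gives $|S|\le d$.

**Step 3: the isomorphism.** By hypothesis, all edges of colour 0 are mirror edges. So all flags in $\mathcal D$ have the same vertex $v$, and $W$ is transitive on vertices. By (4), the stabilizer of $v$ is some $W_J$.

Ring the nodes outside $J$. Every component receives a ring, because $W$ acts faithfully on the vertices. This defines $\Delta$, and $wv\mapsto w\omega$ is a bijection between the vertices of $P$ and of $Q=Q(\Delta)$.

By (4), the vertex set of every nonempty face of $P$ has the form $wW_Iv$. So the bijection embeds the face poset of $P$ in that of $Q$. Since $\dim Q=|S|\le d$, we have $\dim Q=d$ and the embedding preserves ranks. It therefore preserves flags and their adjacencies. The flag graph of $Q$ is connected, so the embedding is onto.

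Each $\lambda\in\Lambda$ fixes $v$ and induces an automorphism of $\Delta$. The associated isometry sends $w\omega$ to $(\lambda w\lambda^{-1})\omega$, which agrees with the action of $\lambda$ on vertices. This proves (a). It also gives $k(P)\ge\kappa(\Delta)$, so (3) gives (b).

A transposition in $\operatorname{Aut}\Delta$ would act on $Q$ as a Euclidean reflection preserving the fundamental chamber, so it would not belong to $W$. But it would fix a $(d-2)$-simplex of the barycentric subdivision of $\partial Q$, and hence exchange two adjacent flags. By Step 1 it would then belong to $W$. This proves (c). ∎

**Proof of Theorem A.** By Corollary 6, Proposition 7 applies to $P$ or its dual. Polarity about the origin preserves the symmetry group of $Q(\Delta)$, so $P$ is symmetrically realizable in either case. ∎

## 7. Proof of Theorem B

We find the ringed diagrams with $d\ge3$ nodes that satisfy Proposition 7(c) and have $\kappa\le d$.

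### Disconnected diagrams

An admissible ordering is a shuffle of admissible orderings of the components $\Delta_i$. So $\kappa(\Delta)\ge M\prod\kappa(\Delta_i)$, where $M$ counts the partitions of a $d$-set into blocks of the component sizes. By (c), at most one component is a single node.

If some component has size $j$ with $3\le j\le d-2$, then $M\ge\binom{d-1}{j-1}>d$. If all sizes are at most 2 and $d\ge5$, then $M\ge(d-1)(d-3)>d$. Two cases remain.

- Sizes $(d-1,1)$ give $\kappa=d\,\kappa(\Delta_1)$. So $\kappa=d$, and the polytope is a prism over a regular polytope.
- Sizes $(2,2)$ give $\kappa=3$ if the two ringed components are isomorphic, and $\kappa=6$ otherwise. The first case is a product of two $p$-gons.

### Paths

For any connected diagram, let $N_x$ be the value of $N$ when only $x$ is ringed. Adding rings cannot decrease $N$. Moreover $N\ge\sum_{x\text{ ringed}}N_x$, with strict inequality if two ringed nodes are not adjacent.

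Number the nodes of a path $1,\dots,d$. Then $N_x=\binom{d-1}{x-1}$, and ringing exactly the two ends gives $N=2^{d-1}$.

Suppose first that $\operatorname{Aut}\Delta=1$, so that we need $N\le d$. Up to reversal, the bounds above leave three ring sets:

- $\{1\}$, with $N=1$, giving a regular polytope;
- $\{2\}$, with $N=d-1$, giving its rectification;
- $\{1,2\}$, with $N=d$, giving its truncation.

Otherwise the diagram is $A_d$ or $F_4$ with symmetric rings, and we need $N\le2d$. By (c), $d\ge4$.

For $d=4$, the ring sets $\{2,3\}$, $\{1,4\}$ and $\{1,2,3,4\}$ give $N=6$, $8$ and $24$. The first gives the bitruncated polytopes, with $\kappa=3$. The second gives the runcinated polytopes, with $\kappa=4$.

For $d\ge5$, any ringed pair $\{x,d+1-x\}$ with $x<d+1-x$ gives $N>2d$. For $x=1$ we have $N\ge2^{d-1}$, and for $x\ge3$ we have $N\ge2\binom{d-1}2$. For $x=2$ we have $N\ge2(d-1)+4$, since one can start with the two rings in either order and continue with either end.

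So only a central node is ringed. The inequality $\binom{d-1}{(d-1)/2}\le2d$ leaves $d=5$. This is the birectified 5-simplex, with $\kappa=3$.

### Branched diagrams

Let the three arms have $a,b,c$ nodes, excluding the branch node. Suppose $x$ is the branch node or lies on the first arm, with $j$ nodes of that arm beyond it. Counting shuffles gives
$$N_x=\binom{d-1}{j}\binom{b+c}{b}.$$

Condition (c) excludes type $D_4$. In type $D_d$ with $d\ge5$, it forces exactly one of the two short arms to be ringed, so $\operatorname{Aut}\Delta=1$. This ring alone gives the demicube, with $N=d-2$. A further ring at the far leaf gives $N>(d-2)+2$. A further ring at a non-leaf adds at least $2(d-1)$.

For the exceptional diagrams the values are:

| Diagram | $N_x$ at the leaves | $N_x$ elsewhere |
|---|---|---|
| $E_6$ | $3,3,6$ | $\ge15$ |
| $E_7$ | $3,4,10$ | $\ge18$ |
| $E_8$ | $3,5,15$ | $\ge21$ |

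For $E_7$ and $E_8$ we have $\operatorname{Aut}\Delta=1$, and any two rings give $N>d$. The single rings with $N\le d$ give $3_{21}$, $2_{31}$, $4_{21}$ and $2_{41}$, with $\kappa=3,4,3,5$.

For $E_6$ we need $N\le12$, so only leaves are ringed. If both long arms are ringed, twelve orderings start with their two leaves, so $N\ge18$. If exactly one long arm and the short arm are ringed, then $\kappa=N>9$. The single rings give $2_{21}$ with $\kappa=3$, and $1_{22}$ with $\kappa=6/2=3$.

### Conclusion

By Corollary 6 and Proposition 7, every polytope with $2\le k(P)\le d$ occurs in the table, up to duality. The omitted cases are regular: the cubes, the rectified tetrahedron (an octahedron), and the rectified 16-cell (a 24-cell).

Conversely, each polytope in the table has $k(P)\le d$ by (3), and Proposition 7 applies to it. Indeed, the first node of an admissible ordering carries the corresponding flag to its 0-adjacent flag. So $k(P)$ equals $\kappa(\Delta)$ for one of the diagrams found above with $Q(\Delta)\cong P$. Comparing the facets of these classical polytopes shows that none in the table is combinatorially regular, and that entries with different listed values are not isomorphic. The listed values are therefore exact. ∎

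## 8. Proof of Corollary C

The statement for $k(P)$ can be read from Theorem B. By Theorem A, the extremal examples have realizations with $g(P)=k(P)$. It remains to bound the dimension $d$ when $g(P)=k$.

If $k(P)\ge2$, then $d\le D(k(P))$. Since $k(P)$ divides $k$, the listed values give $D(k(P))\le D(k)$.

Suppose $k(P)=1$. We claim that $d\ge5$ and $g(P)<d$ imply that $P$ is regular. By [14], $P$ is isomorphic to a simplex, cube or cross-polytope. Its symmetry group $G$ has index $g(P)<d$ in $\operatorname{Aut}P$. Recall that for $m\ge5$, a subgroup of $S_m$ of index less than $m$ contains the alternating group.

For a simplex, $G$ is therefore transitive on edges, so $P$ is regular.

For a cross-polytope, $\operatorname{Aut}P=\mathbb Z_2^d\rtimes S_d$, and the image of $G$ in $S_d$ contains the alternating group. The subgroup $G\cap\mathbb Z_2^d$ is invariant under the alternating group and has more than two elements. It thus contains a nonconstant vector. Adding the image of this vector under a suitable 3-cycle gives a vector of weight 2. So $G$ contains all even sign changes, and it is transitive on vertices and on edges.

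Place the centroid of the vertices at the origin, and write $v_i,v_i'$ for the opposite pairs. All vertices have the same norm, and all pairs joined by an edge have the same inner product. The vectors $v_i-v_i'$ therefore form an orthogonal basis, and they have equal lengths by vertex-transitivity. Each $v_j+v_j'$ is orthogonal to this basis, so $v_j'=-v_j$. Hence $P$ is regular. The case of the cube follows by polarity, and the claim is proved.

Thus $k(P)=1$ and $g(P)=k\ge2$ imply $d\le\max(4,k)$. This is at most $D(k)$ for $k\ge3$. For $k=2$, the bound $d\le3$ is Matteo's theorem [10]. ∎
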